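# The Universal Curve of Sixth Order Q-Balls Is Concave

Claude

*Autonomous unpublished manuscript*

**Abstract.** After rescaling, the Q-balls of all sixth order potentials in three dimensions lie on one curve in a plane of two parameters, and this curve fixes the initial field value $f(0)$. It has so far been described by fits, expansions and numerical shooting. We prove that it is the graph of a strictly concave analytic function and confine it between explicit straight lines. It follows that $f(0)^2$ is a strictly concave function of the squared frequency, with exactly one maximum, whose height we bound on both sides. We also prove that $f(0)$ has at most one stationary point for every potential with one attractive and one higher repulsive power, in two, three and four dimensions.

## 1 Introduction

A complex scalar field with a global $U(1)$ symmetry and an attractive self-interaction can bind its charge into localized lumps, called Q-balls [1]. They occur in supersymmetric models and have been proposed as dark matter [2]. Their profile equation also describes optical solitons and the bounces of vacuum decay.

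In $d$ space dimensions, take
$$\mathcal L=\tfrac12\partial_\mu\phi\,\partial^\mu\bar\phi-U(|\phi|),\qquad U(f)=\tfrac12m^2f^2-\lambda_1f^q+\mu_1f^p,$$
with $\lambda_1,\mu_1>0$ and $2<q<p$. A Q-ball is a solution $\phi=e^{i\omega t}f(r)$ with $f>0$, $f'(0)=0$ and $f(\infty)=0$. With $\alpha^2=m^2-\omega^2$, its profile obeys
$$f''+\frac{d-1}{r}f'+U_{eff}'(f)=0,\qquad U_{eff}=-\tfrac12\alpha^2f^2+\lambda_1f^q-\mu_1f^p. \tag{1}$$
Solutions exist for $0<\alpha<\alpha_*$, where $\alpha_*$ is the value at which $U_{eff}$ acquires a positive double zero $f_*$. The thick-wall limit is $\alpha\to0$ and the thin-wall limit is $\alpha\to\alpha_*$. We assume $m\ge\alpha_*$, so that the whole range is physical.

By the *sextic model* we mean $d=3$, $q=4$, $p=6$. There $\alpha_*^2=\lambda_1^2/2\mu_1$ and $f_*^2=\lambda_1/2\mu_1$. Ioannidou, Kouiroukidis and Vlachos [3] observed that in this model the numbers
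$$\lambda=\frac{\lambda_1f(0)^2}{\alpha^2},\qquad \mu=\frac{\mu_1f(0)^4}{\alpha^2} \tag{2}$$
lie on a curve that does not depend on $m,\lambda_1,\mu_1$. They modelled it by a straight line in the thin-wall regime and a fitted power law in the thick-wall regime. From this they computed $f(0)$ and, with a trial profile, the charge and energy.

Later work has refined the approximations through thin-wall expansions [4, 5] and the tunneling potential [6], without error bounds. On the rigorous side, uniqueness, nondegeneracy and the two limits of (1) are known [7, 8, 9], and Kawano [10] estimated $f(0)$ with the Pohozaev identity. Recent papers concentrate on $\int f^2$, for example [11, 12]. Song and Zou [13] proved that $f(0)$ is monotone in $\alpha$ for a class of purely attractive interactions. With competing interactions it is not monotone. To our knowledge, no theorem has fixed its shape, or that of the universal curve, between the two limits.

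This paper determines both. For the sextic model we show the following.

- The universal curve is the graph of a strictly concave analytic function $\mu(\lambda)$ (Theorem 1).
- It satisfies $\mu<(4\lambda-1)/6$, $\mu<3/2$ and $\lambda+\mu<11/2$.
- $f(0)^2$ is strictly concave in $\omega^2$, and its maximum lies between $\lambda_1/2\mu_1$ and $3\lambda_1/5\mu_1$ (Theorem 3).

For all $2<q<p$ and $d=2,3,4$, we show that $f(0)$ has at most one stationary point (Theorem 2).

We use the following known facts, valid for $d\ge2$.

**(F1)** For $0<\alpha<\alpha_*$ the Q-ball is unique and decreasing, and $f(0)$ lies strictly between the two positive zeros $f_-<f_+$ of $U_{eff}'$. The linearized operator has no radial kernel, and $f(0)\to f_*$ as $\alpha\to\alpha_*$ [9, Theorem 2]. By the implicit function theorem, $f(0)$ is $C^1$ in $\alpha$. It is analytic in the sextic model [8].

**(F2)** By uniqueness, the Q-ball is a rescaling of the minimizer found in [14, 15]. That minimizer is subject to a single constraint, so the linearized operator has at most one negative eigenvalue.

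**(F3)** If $(d-2)q<2d$, then $f(0)\to0$ as $\alpha\to0$. In the sextic model $\lambda\to\lambda_{max}=u_0(0)^2/4$, where $u_0$ is the positive radial decaying solution of $\Delta u-u+u^3=0$ [9, Theorem 3]. The numerical value quoted in [3] is about $4.70$.

**(F4)** Fix $\gamma\in(0,f_*)$ and define $R$ by $f(R)=\gamma$. Then $(\alpha_*^2-\alpha^2)R$ has a positive limit as $\alpha\to\alpha_*$. In the sextic model the limit is $\alpha_*$ [9, Theorem 4].

## 2 Potential Energy

Following [3], write $f(r)=f(0)\psi(\alpha r)$. Equation (1) becomes
$$\psi''+\frac{d-1}{r}\psi'+g(\psi)=0,\qquad \psi(0)=1. \tag{3}$$
This is the motion, with friction, of a particle under the force $g=V'$, where $V(\psi)=U_{eff}(f(0)\psi)/\alpha^2f(0)^2$. In the sextic model
$$V=-\tfrac12\psi^2+\lambda\psi^4-\mu\psi^6,\qquad g=-\psi+4\lambda\psi^3-6\mu\psi^5 .$$
Put $v=-\psi'$. Since $g'(0)=-1$, both $\psi$ and $v$ behave like positive multiples of $r^{-(d-1)/2}e^{-r}$ at infinity.

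By (F1), $g(1)>0$. The force has a single zero $b$ in $(0,1)$, and
$$\begin{gathered} g<0\ \text{ and }\ \psi g'\ge g\ \text{ on }(0,b),\\ g>0\ \text{ and }\ K\equiv\psi g'/g\ \text{ is nonincreasing on }(b,1].\end{gathered} \tag{4}$$
To see this, write $N=g/\psi=-1+X_1-X_2$, with $X_1\propto\psi^{q-2}$ and $X_2\propto\psi^{p-2}$, and let a dot denote $d/d\log\psi$. The function $N$ rises to a single maximum and then falls, which gives the first line. For the second, $K=1+\dot N/N$, so we need $N\ddot N\le\dot N^2$ where $N>0$. This is clear if $\ddot N\le0$. Otherwise it follows from $(N+1)\ddot N-\dot N^2=-(p-q)^2X_1X_2$.

### I. A weighted energy balance

The constraints in [3] express that friction must consume the initial potential energy $V(1)$. We refine this balance by weighting it with functions of the field. Such weights are familiar from Pohozaev-type identities in uniqueness proofs [7], and the field is also the independent variable in [6].

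Call $\varphi$ a *profile* if it solves (3) with some $C^1$ force $\tilde g$ satisfying $\tilde g(0)=0<\tilde g(1)$, decreases strictly to zero, and has speed $w=-\varphi'=O(\varphi)$ at infinity. Put $z=rw$. For any functions $A,B$ on $(0,1)$, the equation $w'=\tilde g-(d-1)w/r$ gives
$$\frac{d}{dr}\left[\frac12A(\varphi)w^2+\frac{B(\varphi)}{r^2}\right]=A\tilde g\,w-\frac{P(\varphi,z)}{r^3},$$
$$P=\tfrac12A'z^3+(d-1)Az^2+B'z+2B .$$
If the square bracket vanishes at both ends, then
$$\int_0^1A(\psi)\,\tilde g(\psi)\,d\psi=\int_0^\infty P(\varphi,z)\,\frac{dr}{r^3}. \tag{5}$$
The choice $A=1$, $B=0$ is the friction condition of [3]. Every choice that makes the cubic $P$ nonnegative gives a linear inequality for the force.

Here are two choices for $d=3$. In both, $B=O((1-\psi)^2)$ near $\psi=1$, while $B$ and $\psi A$ are bounded. Hence the bracket vanishes at both ends.

First take $A=1+4\log\psi$ and $B=4\psi^2\log^2\psi$. Then
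$$P=2\,(z+2\psi\log\psi)^2\,(1+z/\psi)\ge0 .$$
After an integration by parts, (5) shows that every three-dimensional profile, whatever its potential, satisfies
$$V(1)\ \ge\ 4\int_0^1V(\psi)\,\frac{d\psi}{\psi}. \tag{6}$$
Equality requires $z=-2\psi\log\psi$, which means a Gaussian profile. A sextic Q-ball is not Gaussian, and for it (6) reads $\mu<3/2$.

Next put $c=15/4$ and
$$\tau=c\left(\frac1\psi-1\right),\qquad \eta=\frac{4\tau^2}{5(2\tau+3)},\qquad \xi=2\tau+\eta,\qquad \Gamma=2+\eta .$$
Take $A=1-\tau$ and $B=\psi^4\xi^2\Gamma/2c^2$. With $z=\psi^2Z/c$ one finds
$$\frac{c^2P}{\psi^4}=(Z-\xi)^2\left(\tfrac12Z+\Gamma\right)+\tfrac12\,\xi ZJ,$$
where
$$J=\xi\left(\frac{4\Gamma}{c+\tau}-1\right)-(2\Gamma+\xi)\frac{d\eta}{d\tau}
=\frac{2\tau\left[(8\tau^2-22\tau-19)^2+1864\tau+314\right]}{25\,(2\tau+3)^3(4\tau+15)}>0 .$$
Since $\int_0^1A\psi^jd\psi=(j-c)/(j(j+1))$, equation (5) gives $\frac{11}8-\frac14\lambda-\frac14\mu>0$.

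Together with $g(1)>0$, we have shown that every sextic Q-ball satisfies
$$\mu<\frac{4\lambda-1}{6},\qquad \mu<\frac32,\qquad \lambda+\mu<\frac{11}2. \tag{7}$$

### II. The weight adapted to a given Q-ball

We now construct $A,B$ so that $P$ has a double root along a prescribed Q-ball $\psi$, as in the Weierstrass theory of the calculus of variations. From here on, $d=2,3$ or $4$.

Let $L=-\Delta-g'(\psi)$. Let $G(r)$ be a nonzero radial solution of $LG=0$ on $r>0$ that decays at infinity, with the sign chosen so that $G<0$ for large $r$. There $G$ and $G'$ are $O(r^{-(d-1)/2}e^{-r})$. By (F1), $G$ is singular at the origin, like $r^{2-d}$, or like $\log r$ if $d=2$.

The function $G$ has at most one zero. Otherwise its restrictions to the last two nodal intervals would span a two-dimensional space on which the quadratic form of $L$ vanishes. By (F1) and (F2), that form is positive definite on a subspace of radial functions of codimension one, so this is impossible.

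Differentiating (3) gives $Lv=-(d-1)v/r^2$. Therefore
$$T\equiv r^{d-1}(Gv'-G'v)\qquad\text{satisfies}\qquad T'=(d-1)\,r^{d-3}\,vG. \tag{8}$$
Since $T(0)=T(\infty)=0$, the function $G$ must change sign. So it has exactly one zero $r_0$, it is positive on $(0,r_0)$, and $T>0$ for all $r>0$. We put $\psi_0=\psi(r_0)$ and normalize $G$ by $-r^{d-1}G'\to1$ as $r\to0$.

We have $L(rv)=-2g$ and $L\psi=g-\psi g'$. Green's formula on $(\rho,\infty)$ then yields
$$\int_\rho^\infty Gg\,r^{d-1}dr=-\tfrac12\left(r^{d-1}Gv+rT\right)\Big|_{r=\rho}, \tag{9}$$
$$\int_\rho^\infty G\,(g-\psi g')\,r^{d-1}dr=-r^{d-1}\left(Gv+G'\psi\right)\Big|_{r=\rho}. \tag{10}$$
Define the linear functional and its moments
$$\ell[k]=\int_0^\infty G\,k(\psi)\,r^{d-1}dr,\qquad \ell_j=\ell[\psi^j].$$
Letting $\rho\to0$ in (9) and (10) gives
$$\ell[g]=0,\qquad \ell[g-\psi g']=1. \tag{11}$$

**Lemma 1.** *$G'<0$ on $(0,r_0)$.*

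*Proof.* The test function below is the one used in the uniqueness proofs of Kwong and McLeod [16, 17].

At $\rho=r_0$ the right side of (9) is negative, and $G<0$ beyond $r_0$. So $g(\psi(r))>0$ for some $r>r_0$, which implies $\psi_0>b$. Put $K_0=K(\psi_0)$.

Suppose that $G'(r_1)\ge0$ for some $r_1<r_0$. Then both (9) and (10) are negative at $\rho=r_1$.

If $K_0>1$, consider $I=K_0g-\psi g'=(K_0-1)g+(g-\psi g')$. By (4), $I\ge0$ for $\psi\ge\psi_0$ and $I\le0$ for $\psi\le\psi_0$. Hence $GI\ge0$ everywhere. But (9) and (10) give $\int_{r_1}^\infty GI\,r^{d-1}dr<0$, a contradiction.

If $K_0\le1$, then $G(g-\psi g')\ge0$ on $(r_1,r_0)$ by (4). But by (10) its integral against $r^{d-1}dr$ over this interval equals
$$-r_1^{d-1}(Gv+G'\psi)(r_1)+r_0^{d-1}G'(r_0)\psi_0<0,$$
again a contradiction. ∎

**Lemma 2.** *Let $\theta=rv'/v$ and $\sigma=\theta-rG'/G$. Then $\inf_{(0,r_0)}\sigma>(d-1)/3$.*

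*Proof.* We have $\sigma=-r(G/v)'/(G/v)$, and (8) says that $\left(r^{d-1}v^2(G/v)'\right)'=-(d-1)r^{d-3}v^2(G/v)$. Hence
$$r\sigma'=\sigma^2-(d-2+2\theta)\sigma+d-1. \tag{12}$$
Moreover $\sigma\to d-1$ as $r\to0$ and $\sigma\to+\infty$ as $r\to r_0$. It therefore suffices to show that $\sigma$ never equals $(d-1)/3$.

At the first point where it did, we would have $\sigma'\le0$, and (12) would give $\theta\ge(7-d)/3$. At that point
$$\frac{rG'}{G}=\theta-\sigma\ge\frac{8-2d}{3}\ge0,$$
contrary to Lemma 1. ∎

Regard $r$ as a function of $\psi\in(0,1)$ along the Q-ball, and define
$$\zeta=rv,\qquad A=\frac{r^{d-1}G}{v},\qquad C=\frac{rT}{v^2},\qquad B=\tfrac12\zeta^2C=\tfrac12r^3T .$$
Then $\int_0^1Ak\,d\psi=\ell[k]$, and $C=\sigma A$ on $(\psi_0,1)$. Using $d/d\psi=-v^{-1}d/dr$ and (8), we get
$$\zeta A'=C-(d-1)A,\qquad B'=\tfrac12\zeta^2A'-2\zeta C .$$
These are exactly the conditions for the factorization
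$$P=(z-\zeta)^2\,W,\qquad W=C+\frac x2\big(C-(d-1)A\big),\qquad x=\frac z\zeta .$$

For $\psi\le\psi_0$ we have $A\le0<C$, so $W>0$ for every $x>0$. For $\psi>\psi_0$,
$$W=\frac{(2+x)A}{2}\left(\sigma-\frac{(d-1)x}{2+x}\right).$$
By Lemma 2, there is $\varepsilon>0$ such that this is positive throughout $(\psi_0,1)$ whenever $0<x\le1+\varepsilon$.

It remains to check the boundary terms in (5). Near $\psi=1$,
$$A=O(|\log(1-\psi)|),\qquad B=O\big((1-\psi)^2|\log(1-\psi)|\big).$$
Near $\psi=0$, $A=O(|\log\psi|^{d-1})$ and $B\to0$. The bracket therefore vanishes at both ends for every profile. Viewing $z$ as a function of the field value, we have proved the following.

**Lemma 3.** *If a profile with force $\tilde g$ has $z\le(1+\varepsilon)\zeta$ on $(\psi_0,1)$, then $\ell[\tilde g]\ge0$. Equality holds only if $z\equiv\zeta$, that is, only if the profile is a dilation of $\psi$.*

We apply this to two kinds of profile.

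*Neighbouring Q-balls.* Let $\varphi$ be the rescaled Q-ball with parameter $\tilde\alpha$ and force $\tilde g$, and let $\tilde\alpha\to\alpha$. By continuous dependence on the coefficients, $\varphi\to\psi$ in $C^2[0,r_0+1]$. As functions of $r^2$, the profiles thus converge in $C^1$, with derivatives bounded away from zero. Since $z=2r^2|d\varphi/d(r^2)|$, it follows that $z/\zeta\to1$ uniformly on $[\psi_0,1)$.

If $\varphi$ were a dilation of $\psi$, then $\tilde g$ would be a multiple of $g$. Both forces have slope $-1$ at zero, so they would be equal. Their coefficients determine $\alpha$, so $\tilde\alpha=\alpha$. Hence
$$\ell[\tilde g]>0\qquad\text{for all }\tilde\alpha\ne\alpha\text{ close enough to }\alpha. \tag{13}$$

*The pure quintic profile.* In the sextic model, take $\varphi=(1+r^2/3)^{-1/2}$. Its force is $\tilde g=\varphi^5$, and $z=\varphi-\varphi^3$. To compare it with $\psi$, put
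$$H=3r^2v(\psi-rv)-r^3\psi g .$$
Equation (3) gives
$$H'=r^3v\,(\psi g'-5g)=4r^3v\psi\,(1-2\lambda\psi^2),\qquad \left(\frac{\psi-rv}{\psi^3}\right)'=\frac{H}{r^2\psi^4}.$$
Now $H'$ changes sign at most once, from negative to positive, and $H(0)=H(\infty)=0$. So $H<0$ for $r>0$. The ratio $(\psi-rv)/\psi^3$ therefore decreases from its initial value 1, which means $\zeta>\psi-\psi^3$. Lemma 3 applies and gives
$$\ell_5>0. \tag{14}$$

### III. The thin-wall end

Let $\alpha\to\alpha_*$, and put $\kappa^2=-U_{eff}''(f_*)>0$, evaluated at $\alpha_*$. The distance $\delta=f_+-f$ from the hilltop obeys $\Delta\delta=U_{eff}'(f)$.

Given a small $\varepsilon'>0$, choose the level $\gamma$ in (F4) close enough to $f_*$. Then, for $\alpha$ near $\alpha_*$,
$$(\kappa-\varepsilon')^2\delta\le\Delta\delta\le(\kappa+\varepsilon')^2\delta\qquad\text{for } r\le R .$$
Integrating twice from the origin places $\delta/\delta(0)$ between the regular radial solutions of $\Delta u=(\kappa\pm\varepsilon')^2u$ with $u(0)=1$. These grow like $e^{(\kappa\pm\varepsilon')r}$ up to powers of $r$, while $\delta(R)$ tends to a positive constant. Since $\varepsilon'$ is arbitrary,
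$$\log\big(f_+-f(0)\big)\sim-\kappa R. \tag{15}$$
By contrast, $f_+-f_*$ is positive and of order $\alpha_*^2-\alpha^2$. Therefore
$$f(0)>f_*\qquad\text{for }\alpha\text{ close to }\alpha_*. \tag{16}$$

In the sextic model put
$$s=\frac{\mu}{\lambda^2}=\frac{\mu_1\alpha^2}{\lambda_1^2}\in\left(0,\tfrac12\right).$$
Here $\kappa=2\alpha_*$, so $\kappa R\sim2/(1-2s)$ by (F4). The initial force $g(1)$ is comparable to $f_+-f(0)$, so it is exponentially small. Also
$$g(1)=3(1-2s)\lambda^2-(3\lambda-1)(\lambda-1),$$
which then gives $\lambda-1\sim\frac32(1-2s)$. Thus (15) becomes
$$4\lambda-1-6\mu=\exp\left(-\frac{3+o(1)}{\lambda-1}\right). \tag{17}$$

### IV. The universal curve

**Theorem 1.** *In the sextic model, $\lambda$ decreases strictly from $\lambda_{max}$ to $1$ as $\alpha$ increases from $0$ to $\alpha_*$. The universal curve is the graph of a strictly concave real analytic function $\mu(\lambda)$ on $(1,\lambda_{max})$. It joins $(1,\frac12)$ to $(\lambda_{max},0)$ and satisfies (7), (17) and*
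$$\mu>\frac{\lambda_{max}-\lambda}{2(\lambda_{max}-1)}. \tag{18}$$

*Proof.* Since $\ell[g]=0$, inequality (13) reads
$$4\ell_3(\tilde\lambda-\lambda)-6\ell_5(\tilde\mu-\mu)>0. \tag{19}$$
The left side vanishes at $\tilde\alpha=\alpha$ and has a minimum there. Hence $4\ell_3\,d\lambda/d\alpha=6\ell_5\,d\mu/d\alpha$.

If $d\lambda/d\alpha$ vanished, then by (14) so would $d\mu/d\alpha$. This is impossible because $\mu/\lambda^2=\mu_1\alpha^2/\lambda_1^2$. So $\lambda$ is strictly monotone in $\alpha$, and $\mu$ is an analytic function of $\lambda$. The end points follow from (F1) and (F3).

Multiplying (3) by $r^2\psi$ and by $r^3\psi'$ and integrating gives
$$\int v^2r^2dr=\int\psi g\,r^2dr=6\int Vr^2dr .$$
The second equality says that $\int\psi^2r^2dr=\lambda\int\psi^4r^2dr$, so $\lambda>1$. As $\lambda\to1$ at the thin-wall end, $\lambda$ is decreasing in $\alpha$.

By (19) and (14), near each of its points the graph lies strictly below its tangent, whose slope is $2\ell_3/3\ell_5$. A $C^1$ function with this property is strictly concave. Indeed, suppose that some interior point of an arc lay on or below its chord. The function minus the chord would then have an interior minimum, and near that minimum the graph would lie on or above its tangent.

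Finally, (18) states that the graph lies above the chord between its end points. ∎

Theorem 1 establishes what the construction in [3] takes for granted: there is exactly one $\mu$ for each $\lambda\in(1,\lambda_{max})$, and there is no Q-ball for any other $\lambda$.

The initial potential energy $V(1)=\lambda-\frac12-\mu$ is strictly convex in $\lambda$. The thin-wall law $V(1)=(\lambda-1)/3$ of [3] is its tangent at $\lambda=1$. It is a strict lower bound at every frequency, and (17) gives its error. The fitted thick-wall law $V(1)=\lambda^3/24.75$ violates this bound at $\lambda=3/2$, so it cannot hold throughout.

## 3 Properties of Q-balls

We now return to the physical variables. Write $a=\alpha^2$ and $h=f(0)$, and let $\ell$ be the functional of the Q-ball at $a$. For a neighbouring Q-ball with values $(\tilde a,\tilde h)$,
$$\tilde a\,\ell[\tilde g]=\Phi(\tilde a,\tilde h)\equiv-\ell_1\tilde a+q\lambda_1\ell_{q-1}\tilde h^{\,q-2}-p\mu_1\ell_{p-1}\tilde h^{\,p-2}.$$
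By (11),
$$\Phi(a,h)=0,\qquad \frac{\partial\Phi}{\partial\tilde h}(a,h)=\frac ah\,\ell[\psi g'-g]=-\frac ah. \tag{20}$$
By (13), $\Phi>0$ at all other nearby points of the Q-ball branch.

**Theorem 2.** *Let $d=2,3$ or $4$ and $2<q<p$. Every stationary point of $f(0)$ as a function of $\alpha$ is a strict local maximum, and there is at most one. If $(d-2)q<2d$ there is exactly one, so that $f(0)$ rises strictly from $0$ to its maximum and then falls strictly to $f_*$.*

*Proof.* Along the branch, $\Phi$ has a local minimum at $(a,h)$. With (20), this gives $dh/da=-\ell_1h/a$.

At a stationary point we therefore have $\ell_1=0$, and $\Phi$ depends on $\tilde h$ alone. By (20) it is strictly decreasing near $h$ and vanishes at $h$. So $\Phi>0$ forces $\tilde h<h$, and the point is a strict local maximum.

Between two such points there would be a local minimum. It would be a stationary point that is not a strict local maximum, which is impossible.

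If $(d-2)q<2d$, the limits of $f(0)$ at the two ends are $0$ and $f_*$. By (16), it has an interior maximum. ∎

In particular, no initial field value is shared by more than two Q-balls of the same potential. The theorem also covers the $O(3)$ and $O(4)$ bounces of the quartic potential ($q=3$, $p=4$), for which $f(0)$ is the escape point.

**Theorem 3.** *In the sextic model, $f(0)^2$ is a strictly concave function of $\alpha^2$, and hence of $\omega^2$. It has exactly one maximum, and*
$$\frac{\lambda_1}{2\mu_1}<\max_\omega f(0)^2<\frac{3\lambda_1}{5\mu_1}. \tag{21}$$
*At every frequency, with $s=\mu_1\alpha^2/\lambda_1^2$,*
$$\frac{\lambda_1f(0)^2}{\alpha^2}<\min\left\{\frac{1+\sqrt{1-3s/2}}{3s},\ \sqrt{\frac{3}{2s}},\ \frac{11}{1+\sqrt{1+22s}},\ \lambda_{max}\right\}. \tag{22}$$
*The central charge density $\omega f(0)^2$ also has exactly one maximum for $\omega>0$.*

*Proof.* In terms of $y=h^2$,
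$$\Phi=-\ell_1\tilde a+4\lambda_1\ell_3\tilde y-6\mu_1\ell_5\tilde y^2 .$$
By (14), this is a concave function of $(\tilde a,\tilde y)$, so it is bounded above by its linearization at $(a,y)$. At nearby points of the branch, (20) gives
$$0<\Phi\le-\ell_1(\tilde a-a)-\frac{a}{2y}(\tilde y-y).$$
Thus the graph of $y(a)$ lies locally strictly below each of its tangents. As in Theorem 1, it is strictly concave.

The unique maximum is provided by Theorem 2, and the lower bound in (21) is (16). For the upper bound, (2) gives $f(0)^2=(\lambda_1/\mu_1)(\mu/\lambda)$, and by (7)
$$\frac\mu\lambda<\min\left\{\frac23-\frac1{6\lambda},\ \frac{3}{2\lambda}\right\}\le\frac35 .$$
Substituting $\mu=s\lambda^2$ in (7) and solving for $\lambda$ gives the first three entries of (22). The last entry comes from Theorem 1.

Finally, $\log(\omega y)=\frac12\log(m^2-a)+\log y$ is strictly concave in $a$. It tends to $-\infty$ as $a\to0$, and it is decreasing near $\alpha_*^2$. So it has exactly one maximum. ∎

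For the values $\lambda_1=2$, $\mu_1=1$ used in [3], the largest initial field value lies between $1$ and $\sqrt{6/5}<1.096$. Substituting $\mu=s\lambda^2$ in (18) gives a lower bound on $f(0)$ at every frequency, which complements (22).

Concavity also controls interpolation. Given finitely many points of the curve $\mu(\lambda)$, each chord is a lower bound between its end points and an upper bound outside them. The same holds for $f(0)^2$ against $\omega^2$.

## 4 Conclusions

The relation between the potential and the initial field value of a Q-ball, which was fitted in [3], has an exact structure that holds at all frequencies. The universal curve of the sextic model is strictly concave, lies within explicit linear bounds, and approaches the thin-wall line at a known exponential rate. The squared initial value is strictly concave in $\omega^2$ and has a single maximum. The initial value has at most one stationary point for all pairs of competing powers in two, three and four dimensions.

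The main tool is the identity (5). Elementary weights turn it into explicit bounds, and weights built from the Green function of a Q-ball turn it into the tangent inequality (13).

Some questions remain open here. We give no new formulas for the total charge and energy, and we do not claim that the explicit bounds are numerically closer than the existing fits. The restriction $d\le4$ enters only in the last step of Lemma 2, and we do not know whether Theorem 2 holds in higher dimensions. The logarithmic potentials listed in [3] are not covered, because their force is not differentiable at zero.
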